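\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}. }{\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{All the $C^0$ limits of Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $F$, $G$ be smooth Hamiltonians on an arbitrary symplectic manifold. We find all the functions $H$ for which there exist smooth $F_k\to F$ and $G_k\to G$ with $\{F_k,G_k\}\to H$, the convergences being uniform on compact sets. There are only two constraints. On the compact connected components of the fibres of $(F,G)$, the function $H$ must have the same averages as $\{F,G\}$, and it must take all the values of $\{F,G\}$. This settles a question of Humili\`ere for every pair: $H$ is forced to equal $\{F,G\}$ exactly when the manifold is a surface and $\{F,G\}$ is non-zero on a dense set.
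\end{abstract}

\section{Introduction}

Let $(N,\omega)$ be a connected symplectic manifold of dimension $2n$, without boundary, compact or not. The Hamiltonian vector field of a function $G$ is given by $dG=\omega(X_G,\cdot)$, and the Poisson bracket
$$\{F,G\}=dF(X_G)$$
is the speed at which $F$ varies along the flow of $G$. Although it is made of first derivatives, it partly survives $C^0$ limits. How much of it survives is the subject of the following question, raised by V.~Humili\`ere \cite{Hum1,Hum2} (see also \cite{Buh}).

\begin{ques}\label{Q}
Suppose that smooth functions $F_k$, $G_k$ converge in the $C^0$ topology to smooth functions $F$, $G$, and that $\{F_k,G_k\}$ converges in the $C^0$ topology to $H$. Must $H$ be equal to $\{F,G\}$?
\end{ques}

An example of L.~Polterovich shows that it need not be. In the plane, the functions $k^{-1/2}\chi(p)\cos kq$ and $k^{-1/2}\chi(p)\sin kq$ tend to $0$, while their bracket is $-\chi\chi'$ for all $k$. Positive answers are known under additional hypotheses. F.~Cardin and C.~Viterbo \cite{CV} treat the case $H=0$ with compact supports. Humili\`ere \cite{Hum2} treats sequences that form a pseudo-representation of a normed Lie algebra. L.~Buhovsky \cite{Buh} assumes that the $C^0$ errors tend to zero faster than the $C^1$ norm of $G_k$ grows. M.-C.~Arnaud \cite{Arn} assumes that one of the two sequences and its limit are Tonelli Hamiltonians.

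One general constraint is also known. For compactly supported functions, $\max\{F,G\}$ is lower semicontinuous in the $C^0$ topology, so that $\max\{F,G\}\leq\max H$. This is due to M.~Entov and L.~Polterovich \cite{EP}, after work of F.~Zapolsky \cite{Zap} on surfaces. Buhovsky \cite{Buh} gave another proof, and showed that the phenomenon is not local in dimension greater than two.

These results do not say which limits $H$ actually occur, nor whether some hypothesis on the pair $(F,G)$ alone, such as genericity, makes the answer positive. We solve both problems.

\begin{nota}
We write $\Phi=(F,G):N\to\R^2$ and $b=\{F,G\}$, and likewise $\Phi_i$ and $b_i$ for a pair $(F_i,G_i)$. The plane carries the maximum norm. The flow of $X_G$ is $\varphi^t_G$. Unless another measure is indicated, integrals are taken with respect to $\vol=\omega^n/n!$, and $\langle H\rangle_T$ is the mean of $H$ on a set $T$. We recall the identity
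\begin{equation}\label{wedge}
\{F,G\}\,\frac{\omega^n}{n!}=dF\wedge dG\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
\end{nota}

\begin{defin}
For $F,G\in C^\infty(N)$, we denote by $\Lc(F,G)$ the set of $H\in C^0(N)$ for which there exist $F_k,G_k\in C^\infty(N)$ such that $F_k\to F$, $G_k\to G$ and $\{F_k,G_k\}\to H$ uniformly on the compact subsets of $N$.
\end{defin}

\begin{thm}\label{main}
Let $F,G\in C^\infty(N)$ and $H\in C^0(N)$. Then $H\in\Lc(F,G)$ if and only if the following two conditions hold.
\begin{enumerate}
\item[{\rm (A)}] For every open set $Q\subset\R^2$ and every relatively compact connected component $P$ of $\Phi^{-1}(Q)$, we have $\int_PH=\int_P\{F,G\}$.
\item[{\rm (B)}] For every compact connected component $\Sigma$ of a fibre of $\Phi$, we have $\{F,G\}(\Sigma)\subset H(\Sigma)$.
\end{enumerate}
\end{thm}

\begin{remk}
Condition (A) comes from Stokes' formula, and (B) from localizing Buhovsky's proof of semicontinuity. The main content of the theorem is that there is no other obstruction. No assumption is made on the singularities of $\Phi$. We do use Sard's theorem, and we make no claim for pairs $(F,G)$ of low regularity.
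\end{remk}

The theorem gives the answer to question \ref{Q} for each pair.

\begin{coro}\label{pairs}
The set $\Lc(F,G)$ is reduced to the function $\{F,G\}$ if and only if $\dim N=2$ and $\{F,G\}\neq0$ on a dense set. In every other case it contains an infinite-dimensional affine space of smooth functions.
\end{coro}

Thus in dimension at least four the answer is negative for \emph{every} pair. In particular, when the base has dimension at least two, the convexity of the approximating Hamiltonians in \cite{Arn} cannot be replaced by any hypothesis on the limit pair. We also record two extreme cases.

\begin{coro}\label{extreme}
\begin{enumerate}
\item If no fibre of $\Phi$ has a compact component, for example if $\Phi=(q_1,p_1)$ on $\R^{2n}$ with $n\geq2$, then $\Lc(F,G)=C^0(N)$.
\item If $N$ is closed, then $\Lc(0,0)$ is the set of all continuous functions of zero mean. The case $H=0$ of Cardin and Viterbo is the only limit for which the answer to question \ref{Q} is positive whatever the pair.
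\end{enumerate}
\end{coro}

\subsection*{Ideas of proofs}

The principle behind \cite{Arn} is that $H=\{F,G\}$ as soon as some orbits of the approximating Hamiltonians follow the orbits of their limit. We use it backwards. We build Hamiltonians close to $G$ whose orbits run very fast along the fibres of $\Phi$, in such a way that, on \emph{every} short orbit segment, the mean speed of $F$ is close to the mean of $H$. A small correction of $F$, obtained by averaging in time, then produces a bracket uniformly close to $H$. The construction has two stages.
\begin{enumerate}
\item We cut the orbits of $G$ and reconnect them to other orbits through the same fibre. This makes the bracket almost constant on each fibre, outside a set of small volume, and creates no new values.
\item We conjugate by a Hamiltonian diffeomorphism that almost preserves $\Phi$ and spreads each short orbit segment over a region where $H$ has the right mean. Condition (A) provides such regions for most segments. Condition (B) provides them for the exceptional set of the first stage.
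\end{enumerate}
Both stages rely on permutations of small cubes, a technique due to A.~Katok \cite{Kat}. Controlling all the orbits by a conjugation is an idea from the Anosov--Katok method, as used in \cite{FH} and \cite{Pol}.

\subsection*{Plan}
\begin{enumerate}
\item[$\bullet$] Section \ref{Sstruct} states three propositions and derives the theorem and its corollaries from them.
\item[$\bullet$] Section \ref{Snec} proves that (A) and (B) are necessary.
\item[$\bullet$] Section \ref{Scubes} contains two lemmas on cubes.
\item[$\bullet$] Sections \ref{Smix} and \ref{Sspread} carry out the two stages of the construction.
\end{enumerate}

\section{Structure of the proof of theorem \ref{main}}\label{Sstruct}

\subsection{Three propositions}

\begin{prop}\label{Pnec}
Every $H\in\Lc(F,G)$ satisfies {\rm (A)} and {\rm (B)}.
\end{prop}

The first stage of the construction takes place over regular values.

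\begin{defin}
A \emph{tube} over a closed rectangle $R\subset\R^2$ is a compact connected component $W$ of $\Phi^{-1}(R)$ on which $\Phi$ is a submersion. By Ehresmann's theorem, we can write $W=R\times\Sigma$, where $\Phi$ is the first projection and $\Sigma$ is a closed connected manifold. Then $\vol=dv\otimes\mu_v$ for a smooth family $(\mu_v)_{v\in R}$ of measures on $\Sigma$. We denote by $\bar b(v)$ the mean of $b(v,\cdot)$ for $\mu_v$, and we regard $\bar b$ as a function on $W$.
\end{defin}

\begin{prop}\label{Pmix}
Let $W$ be a tube and $\delta>0$. There is a smooth pair $(F_1,G_1)$, equal to $(F,G)$ outside $W$, such that $|\Phi_1-\Phi|<\delta$, such that $b_1(W)$ lies in the $\delta$-neighbourhood of the interval $b(W)$, and such that
$$\int_W|b_1-\bar b|<\delta .$$
\end{prop}

For the second stage, assume that $G$ is proper and bounded below, and fix $\eps\in(0,\frac1{10}]$. By Sard's theorem, there is a square grid of mesh $\eps$ in $\R^2$ whose vertical lines are at regular values of $F$, whose horizontal lines are at regular values of $G$, and whose vertices are regular values of $\Phi$. Let $c$ be the height of a horizontal line, and put $N_0=\{G<c\}$.

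We call \emph{pieces} the connected components of the sets $\Phi^{-1}(Q)$, where $Q$ is an open square of the grid below height $c$. Since $\Phi^{-1}(\bar Q)$ is a compact manifold with corners, there are finitely many pieces. Their union is dense and has full measure in $N_0$.

\begin{defin}
Let $H\in C^0(N)$ and $\delta>0$. A smooth pair $(F_1,G_1)$ is \emph{$\delta$-prepared for $H$} if it has the following properties.
\begin{enumerate}
\item[(P0)] $|\Phi_1-\Phi|<\eps$, and $\Phi_1=\Phi$ outside a compact subset of $N_0$.
\item[(P1)] For every piece $P$, the set $b_1(\bar P)$ lies in the open $\eps$-neighbourhood of $H(P)$.
\item[(P2)] There are finitely many disjoint open sets $S_k$, and as many disjoint non-empty open sets $T_k$, such that $S_k$ and $T_k$ lie in one and the same piece, and
$$\vol S_k\leq\vol T_k,\qquad |b_1-\langle H\rangle_{T_k}|<\eps\ \text{ on }S_k,\qquad \vol\Big(N_0\setminus\bigcup_kS_k\Big)<\delta .$$
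\end{enumerate}
\end{defin}

\begin{prop}\label{Pspread}
In this setting, for every $H\in C^0(N)$ there is $\delta>0$ with the following property. If some pair is $\delta$-prepared for $H$, then there is a smooth pair $(F_2,G_2)$ such that
$$|\Phi_2-\Phi|\leq20\eps\quad\text{and}\quad|b_2-H|\leq20\eps\quad\text{on }\{G\leq c-1\}.$$
\end{prop}

\subsection{How the three propositions imply theorem \ref{main}}

Proposition \ref{Pnec} is one implication. Conversely, let $H$ satisfy (A) and (B), let $K\subset N$ be compact and let $\eps\in(0,\frac1{10}]$. It is enough to find a smooth pair with $|\Phi_2-\Phi|\leq20\eps$ and $|b_2-H|\leq20\eps$ on $K$. For this we may change $G$ and $H$ away from $K$.

We change $G$ outside a neighbourhood of $K$ so that it becomes proper and bounded below. We choose a grid as above, and $c>1+\max_KG$. Suppose that $P\subset K$ is a component of $\Phi^{-1}(Q)$ for the new $\Phi$, with $Q$ open. Then it is also a component for the old $\Phi$. Every component of a fibre that meets $P$ is contained in $P$, hence is compact. So (A) and (B) give
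\begin{equation}\label{conf}
\int_PH=\int_Pb\quad\text{and}\quad b(P)\subset H(P).
\end{equation}

\medskip\noindent{\it Pieces that are not contained in $K$.} Let $P$ be such a piece. Cover $b(\bar P)$ by consecutive intervals of length at most $\eps$ whose endpoints have preimages of measure zero in $P$. Let the $S_k$ be the non-empty preimages in $P$ of the corresponding open intervals. Choose disjoint open sets $T_k\subset P$ with $\vol T_k=\vol S_k$, each containing a ball of $P\setminus K$. To do so, set aside small disjoint balls and cut the rest of $P$ along level sets of a function whose level sets all have measure zero. Now modify $H$ inside these balls so that $H(P)\supset b(\bar P)$, and so that $\langle H\rangle_{T_k}$ is the midpoint of the interval that defines $S_k$. On $P$, conditions (P1) and (P2) hold for $(F,G)$ itself, with no loss of volume.

The function $H$ is now fixed, and proposition \ref{Pspread} provides $\delta$. Let $\delta'>0$ be small.

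\medskip\noindent{\it Pieces contained in $K$.} Let $P$ be such a piece, over the square $Q$. The regular values of $\Phi$ form an open set of full measure. The image under $\Phi$ of the measure $|b|\vol$ is absolutely continuous, because $\Phi$ is a submersion wherever $b\neq0$. Hence there are finitely many disjoint tubes $W\subset P$, over small rectangles contained in $Q$, such that $\bar b$ oscillates by less than $\delta'$ on each of them and
$$\int_{P\setminus\bigcup W}|b|<\delta'.$$
We apply proposition \ref{Pmix} in each $W$, with $\min(\delta',\delta'\vol W)$ in place of $\delta$. As sets $T_k$ we take the interiors of the tubes and the set $P\setminus\bigcup W$. Applying \eqref{conf} to $P$ and to each $\Int W$, we get $\langle H\rangle_{T_k}=\langle b\rangle_{T_k}$ for all these sets. Therefore
$$\sum_k\int_{T_k}|b_1-\langle H\rangle_{T_k}|\leq2\delta'\vol P+2\delta'.$$
We put $S_k=T_k\cap\{|b_1-\langle H\rangle_{T_k}|<\eps\}$.

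\medskip
For $\delta'$ small enough, the resulting pair $(F_1,G_1)$ is $\delta$-prepared. Indeed (P0) is clear, (P1) follows from \eqref{conf} and proposition \ref{Pmix}, and (P2) follows from Chebyshev's inequality. Proposition \ref{Pspread} gives the required pair.\qed

\subsection{How theorem \ref{main} implies the corollaries}

\noindent{\bf Proof of corollary \ref{pairs}.} On a surface, a point where $b\neq0$ is isolated in its fibre, so (B) gives $H=b$ at that point. If these points are dense, then $H=b$.

In every other case, $\Phi$ has constant rank $j<2n$ on some open set. There we choose coordinates $(y,z)\in\R^j\times\R^{2n-j}$ in which the fibres of $\Phi$ are the sets $\{y=\text{const}\}$. After shrinking the chart, either $b$ does not depend on $z$, or one of the derivatives $\partial b/\partial z_i$ vanishes nowhere. Take a closed box $O_1\times O_2$ in this chart. Let $u$ be a smooth function supported in its interior, whose integral against the volume density vanishes on each slice $\{y\}\times O_2$. These functions form an infinite-dimensional space.

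A component of $\Phi^{-1}(Q)$ meets the box in a union of slices, so $b+u$ satisfies (A). On each slice, $b$ attains its extrema on the boundary, where $u=0$. Hence, on a compact component $\Sigma$ of a fibre, $b+u$ takes the two extreme values of $b$. As $\Sigma$ is connected, $b+u$ satisfies (B).\qed

\medskip\noindent{\bf Proof of corollary \ref{extreme}.} A relatively compact component of $\Phi^{-1}(Q)$ contains compact components of fibres. So in the first case (A) and (B) are empty conditions. If $N$ is closed and $\Phi=0$, then (A) says that $H$ has zero mean, and this implies (B). Finally, on a closed manifold every limit has zero mean by (A), and $0\in\Lc(F,G)$ implies $b=0$ by (B).\qed

\section{Proof of proposition \ref{Pnec}}\label{Snec}

Let $(F_k,G_k)$ be as in the definition of $\Lc(F,G)$.

\medskip\noindent{\it Condition} (A). Let $\chi\in C_c^\infty(Q)$, and let $\alpha$ be the product of $\chi$ with the area form of $\R^2$. The compact set $\Phi(\partial P)$ does not meet $Q$. So for large $k$, the linear homotopy from $\Phi$ to $\Phi_k$ keeps a neighbourhood of $\partial P$ away from the support of $\chi$. Hence on $P$ the form $\Phi_k^*\alpha-\Phi^*\alpha$ has a compactly supported primitive. By \eqref{wedge} and Stokes' formula,
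$$\int_P\chi(\Phi_k)\,\{F_k,G_k\}=\int_P\chi(\Phi)\,b .$$
We let $k$ tend to infinity, and then let $\chi$ increase to the indicator function of $Q$.

\medskip\noindent{\it Condition} (B). We follow the argument of \cite{Buh}. It rests on the theorem of F.~Lalonde and D.~McDuff \cite{LM}: in any symplectic manifold, the Hofer norm of a compactly supported Hamiltonian diffeomorphism that displaces a given non-empty open set is bounded below by a positive constant that depends only on this set.

Let $\Sigma$ be a compact component of $\Phi^{-1}(v)$ and let $x\in\Sigma$. Since $H(\Sigma)$ is an interval and we may replace $F$ by $-F$, it is enough to exclude the existence of numbers $\alpha$, $\beta$ with
$$\max_\Sigma H<\alpha<\beta<b(x).$$
A compact component of a locally compact Hausdorff space has a basis of compact open neighbourhoods. Applying this in $\Phi^{-1}(v)$, we find a relatively compact open set $U\supset\Sigma$ and $r>0$ such that $H<\alpha$ on $\bar U$ and $|\Phi-v|>3r$ on $\partial U$. Choose $T>0$ and an open ball $B\ni x$ such that
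\begin{enumerate}
\item[$\bullet$] $T\sup_U|H|<r$;
\item[$\bullet$] $\varphi_G^t(B)\subset U\cap\{b>\beta\}$ for $0\leq t\leq T$;
\item[$\bullet$] $|\Phi-v|<\min\big(r,(\beta-\alpha)T/4\big)$ on $B$.
\end{enumerate}
Let $k$ be large, and follow an orbit of $G_k$ that starts in $B$. The function $G_k$ is constant along it. As long as $t\leq T$ and the orbit stays in $U$, the function $F_k$ varies by less than $r$. So the orbit cannot reach $\partial U$ before time $T$. Therefore, uniformly on $B$,
$$F\circ\varphi^T_{G_k}\leq F+\alpha T+o(1),\qquad F\circ\varphi^T_G\geq F+\beta T.$$
As $F$ oscillates by at most $(\beta-\alpha)T/2$ on $B$, the sets $\varphi^T_{G_k}(B)$ and $\varphi^T_G(B)$ are disjoint for large $k$. Let $\chi$ be a compactly supported function equal to $1$ near $\bar U$. Then $(\varphi^T_{\chi G})^{-1}\circ\varphi^T_{\chi G_k}$ displaces $B$. Its Hofer norm is at most $2T\sup|\chi(G_k-G)|$, which tends to $0$. This is a contradiction.\qed

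\section{Two lemmas on permutations of cubes}\label{Scubes}

In this section, $Z$ is a connected symplectic manifold of dimension $2d\geq2$.

\begin{defin}
A \emph{block} is a compact set $C\subset Z$, together with a Darboux chart defined near $C$ that maps $C$ onto a product of $2d$ non-degenerate intervals. Given $s>0$ and $\lambda\in(0,1)$, consider the cubes of the grid $s\Z^{2d}$ that are contained in $C$, and shrink each of them by the factor $\lambda$ about its centre. The resulting disjoint cubes are the \emph{$(s,\lambda)$-cells} of $C$.
\end{defin}

We use two standard facts. First, the complement of finitely many disjoint blocks in $Z$ is connected. Second, given Darboux charts centred at two points of $Z$, some compactly supported Hamiltonian diffeomorphism sends the first point to the second, and is the identity near that point when read in these charts.

The first lemma is a version of Katok's basic lemma \cite{Kat}.

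\begin{lemma}\label{katok}
Let $C_1,\dots,C_l$ be disjoint blocks of $Z$. If $s$ is small enough, then for every $\lambda$, every permutation of the set of all their $(s,\lambda)$-cells is induced by a compactly supported Hamiltonian diffeomorphism of $Z$, which maps each cell onto its image cell.
\end{lemma}

\noindent{\bf Proof of lemma \ref{katok}.} Let $\Delta$ be an open rectangle of the plane, and let $\Delta_0\subset\Delta$ be a compact set that avoids its centre. There is a Hamiltonian $\Theta_0\in C_c^\infty(\Delta)$ whose time-one map coincides on $\Delta_0$ with the symmetry about the centre. Indeed, choose a smooth centrally symmetric convex domain between $\Delta_0$ and $\Delta$. The flow of the square of its gauge function has the same period on all its non-constant orbits, and it is the symmetry after half a period. It remains to take a suitable function of the gauge that is constant near the centre and zero near the boundary of the domain.

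Consider two adjacent cubes of the grid in a block. Their union projects onto a rectangle in the symplectic coordinate plane that contains the direction of adjacency. We multiply the corresponding $\Theta_0$ by a cut-off function of the other coordinates that equals $1$ near the cells. The time-one map exchanges the two cells and is supported in the union of the two cubes. These transpositions generate all the permutations of the cells of one block.

It remains to exchange a cell $\Gamma\subset C_i$ with a cell $\Gamma'\subset C_j$, where $i\neq j$. Enlarge the blocks to disjoint blocks $C_i^+$, and pick points $z_i\in\Int C_i^+\setminus C_i$. There is a Hamiltonian diffeomorphism $\kappa$, independent of $s$ and compactly supported in $Z\setminus(C_1\cup\dots\cup C_l)$, that sends $z_i$ to $z_j$ and is a translation near $z_i$ in the charts. Let $s$ be small. After composing $\kappa$ with a small translation cut off near $z_j$, we may assume that it maps a cell $\Gamma_i$ of $C_i^+$ near $z_i$ onto a cell $\Gamma_j$ of $C_j^+$ near $z_j$.

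Let $\psi_i$, supported in $C_i^+$, exchange $\Gamma$ with $\Gamma_i$. Let $\psi_j$, supported in $C_j^+$, exchange $\Gamma'$ with $\Gamma_j$. Both are chosen to preserve all the other cells. Then $(\kappa\psi_i)^{-1}\psi_j(\kappa\psi_i)$ exchanges $\Gamma$ and $\Gamma'$, and preserves the other cells of $C_1,\dots,C_l$.\qed

\medskip
If small errors in volume are allowed, the generating Hamiltonian can be taken uniformly small.

\begin{lemma}\label{cheap}
Let $A_i$, $i\in\Z/r\Z$, be disjoint open subsets of $Z$, each of volume greater than $a$. For every $\delta>0$ there is a compactly supported Hamiltonian $\Theta:[0,1]\times Z\to\R$ with $|\Theta|<\delta$ whose time-one map $\psi$ satisfies $\vol\big(A_i\cap\psi^{-1}(A_{i+1})\big)>a$ for all $i$.
\end{lemma}

\noindent{\bf Proof of lemma \ref{cheap}.} Choose finitely many disjoint blocks in each $A_i$, of total volume greater than $a$. For $s$ small and $\lambda$ close to $1$, we can select the same number of cells in each $A_i$, still of total volume greater than $a$.

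Say that a permutation $\sigma$ of the set of all cells is \emph{cheap} if, for every $\delta>0$, some compactly supported Hamiltonian bounded by $\delta$ has a time-one map $\psi$ with $\vol\big(\Gamma\setminus\psi^{-1}(\sigma\Gamma)\big)<\delta$ for every cell $\Gamma$. It suffices to prove that all permutations are cheap. Cheap permutations form a subgroup. This subgroup is normal by lemma \ref{katok}, since conjugation does not change the uniform norm of a Hamiltonian. So it suffices to find one cheap transposition.

Take two cubes that are adjacent in the direction $q=q_1$, and write $p=p_1$. After a translation, their union projects onto the closure of $\Delta=(-s,s)\times(0,s)$. Let $\Theta_0$ be as in the previous proof, with $\Delta\setminus\Delta_0$ of very small area. For $k\geq1$, put
$$\Theta_k(q,p)=\tfrac1k\,\Theta_0(q,kp-js)\qquad\text{for }\ \tfrac{js}k<p<\tfrac{(j+1)s}k,\quad 0\leq j<k.$$
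On each strip, the flow of $\Theta_k$ is affinely conjugate to that of $\Theta_0$. So outside a set of area $\area(\Delta\setminus\Delta_0)$, its time-one map sends $(q,p)$ to a point $(-q,p')$ with $|p'-p|\leq s/k$. We multiply $\Theta_k$ by the same cut-off function as before. For large $k$, we get an arbitrarily small Hamiltonian that exchanges the two cells up to an arbitrarily small volume and fixes the others.\qed

\section{Proof of proposition \ref{Pmix}}\label{Smix}

If $n=1$, then $\bar b=b$ and there is nothing to prove. We assume that $n\geq2$.

Let $\pi:W=R\times\Sigma\to\Sigma$ be the projection. Write $A_v=\{v\}\times A$ for $A\subset\Sigma$, and $\varphi^t=\varphi_G^t$. In this section, the constants in $O(\cdot)$ depend only on $m=1+\max_W|b|$.

The \emph{flux} of a Hamiltonian vector field $X$ through a transverse hypersurface is the measure $|\iota_X\vol|$. The points whose orbit meets a subset $E$ of such a hypersurface during $[0,\tau]$ form a set of volume at most $\tau$ times the flux of $E$. By \eqref{wedge}, the fibre $\Sigma_v$ is symplectic where $b\neq0$, and its symplectic volume there is $\nu_v=|b|\mu_v$. The flux of $X_G$ through $\{F=f\}$ is $dg\otimes\nu_{(f,g)}$.

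\subsection{Reduction to a neighbourhood of one fibre}

We call $v\in\Int R$ \emph{good} if $\{b=0\}\cap\Sigma_v$ is a smooth, possibly empty, hypersurface of $\Sigma_v$.

\begin{lemma}\label{local}
Let $v_0$ be good and let $\eta\in(0,\frac12)$. There is an open neighbourhood $\Omega$ of $v_0$ in $\Int R$ with the following property. For every closed rectangle $R'\subset\Omega$ and every $\delta>0$, there is a smooth pair $(F_1,G_1)$, equal to $(F,G)$ outside $W'=R'\times\Sigma$, such that $|\Phi_1-\Phi|<\delta$, such that $b_1(W')$ lies in the $\delta$-neighbourhood of $b(W)$, and such that
$$\int_{W'}|b_1-\bar b|=O(\eta)\vol W'.$$
\end{lemma}

Let us deduce proposition \ref{Pmix}. Take a smooth function $\rho$ that is positive on $\Int W$ and zero elsewhere. Take finitely many smooth functions $u_i$ whose $1$-jets span all the $1$-jets at each point of $W$, and put $F_\lambda=F+\rho\sum\lambda_iu_i$. As $X_G\neq0$ on $W$, the map $(x,\lambda)\mapsto\{F_\lambda,G\}(x)$ is a submersion for $x\in\Int W$. So for almost every $\lambda$, zero is a regular value of $\{F_\lambda,G\}$ on $\Int W$. For small $\lambda$, the set $W$ is still a tube over $R$ for $(F_\lambda,G)$, and the functions $b$ and $\bar b$ change uniformly little.

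We may therefore assume that $\{b=0\}$ is a hypersurface of $\Int W$. By Sard's theorem, applied to the restriction of $\Phi$ to this hypersurface, almost every $v$ is good. For a given $\eta$, the corresponding sets $\Omega$ then cover almost all of $R$. Choose finitely many disjoint closed rectangles, each inside one of these sets, whose preimages fill $W$ up to volume $\eta$. Applying lemma \ref{local} to each of them gives $\int_W|b_1-\bar b|=O(\eta)(1+\vol W)$. For $\eta$ small, this is proposition \ref{Pmix}.

The rest of the section is the proof of lemma \ref{local}.

\subsection{The doors}

We identify $\Sigma$ with $\Sigma_{v_0}$, and write $\mu$, $\nu$ for $\mu_{v_0}$, $\nu_{v_0}$. The symplectic manifold $\Sigma\cap\{b\neq0\}$ has full measure in $\Sigma$. By taking the cells of finitely many disjoint blocks in it, we obtain disjoint cubes $D_i$, $i\in\Z/r\Z$, which we call \emph{doors}, and numbers $a>0$ and $c_i\neq0$ such that
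\begin{equation}\label{doors}
\nu(D_i)=a,\qquad|b-c_i|<\eta|c_i|\ \text{ on }D_i,\qquad\mu\Big(\bigcup D_i\Big)>(1-\eta)\mu(\Sigma).
\end{equation}
Put
$$\tau_0=\sum_i\frac1{|c_i|},\qquad\beta=\frac1{\tau_0}\sum_i\sign c_i .$$
We have $\int_{D_i}b\,d\mu=a\sign c_i$ and $\mu(D_i)=(1+O(\eta))\,a/|c_i|$. Hence
\begin{equation}\label{beta}
\beta=\bar b(v_0)+O(\eta).
\end{equation}

Choose an embedded arc $\gamma\subset\Sigma$ that meets every door and is transverse to $\{b=0\}$. As $\dim\Sigma\geq2$, we can arrange that $\gamma$ is not tangent to $X_G$ at its finitely many crossings with $\{b=0\}$. Elsewhere $X_G$ is not tangent to $\Sigma$, so $\gamma$ is nowhere tangent to $X_G$. The set $\Lambda=\gamma\cup\bigcup D_i$ is compact and connected.

Fix $\theta\in(0,a/2)$ with $\theta r\tau_0\leq\eta^2\mu(\Sigma)$. Choose open sets $D_i'$ with $\overline{D_i'}\subset\Int D_i$ and $\nu(D_i')>a-\theta$, such that $\mu(\bigcup D_i')>(1-\eta)\mu(\Sigma)$. We take $\Omega$ so small that the following holds for every $v\in\Omega$:
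\begin{enumerate}
\item[$\bullet$] $|b-c_i|<\eta|c_i|$ on $(D_i)_v$, and $a-\theta<\nu_v(D_i')\leq\nu_v(D_i)<a+\theta$;
\item[$\bullet$] $\mu_v(\bigcup D_i')>(1-\eta)\mu_v(\Sigma)$ and $\mu_v(\Sigma)>\mu(\Sigma)/2$;
\item[$\bullet$] $|\bar b(v)-\bar b(v_0)|<\eta$, and $\gamma_v$ is nowhere tangent to $X_G$.
\end{enumerate}

\subsection{Reconnecting the orbits}

The next lemma sends most of the orbits that arrive at a door out through the following door, almost without changing $F$.

\begin{lemma}\label{switch}
Let $v=(f,g)\in\Omega$ and $\delta'\in(0,\frac12)$. Let $I$ be an open interval contained in a small enough neighbourhood of $g$. There exist
\begin{enumerate}
\item[$\bullet$] a number $\ell\in(0,\delta')$ and a hypersurface $S\subset\{G\in I\}$ transverse to $X_G$, such that the flow embeds $[-\ell,\ell]\times S$ onto a set $B\subset W\cap\{|F-f|<\delta'\}$;
\item[$\bullet$] a diffeomorphism $\sigma$ of $S$ that preserves $G$;
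\item[$\bullet$] a smooth function $G'$ with $|G'-G|<\delta'$, equal to $G$ outside a compact subset of $\Int B$,
\end{enumerate}
with the following properties.
\begin{enumerate}
\item[{\rm (a)}] For $y\in S$, the orbit of $G'$ that enters $B$ at $\varphi^{-\ell}(y)$ leaves $B$ at $\varphi^\ell(\sigma(y))$, after a time between $2\ell(1-\delta')$ and $2\ell(1+\delta')$. These passages fill $B$.
\item[{\rm (b)}] $|F-f|<\delta'\ell$ on $S$.
\item[{\rm (c)}] $S\cap\pi^{-1}(D_i)$ is the set $S^i=\{f\}\times I\times D_i$.
\item[{\rm (d)}] The set of $y\in S^i$ with $\pi(\sigma(y))\notin D'_{i+1}$ has flux at most $3\theta|I|$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of lemma \ref{switch}.} Near each point of $\Lambda_v$, there is a function $w$ that vanishes on $\Lambda_v$ and satisfies $dw(X_G)>0$. Where $b\neq0$, we take $w=\sign(b)(F-f)$. At the other points, $\Lambda_v$ is locally an arc that is not tangent to $X_G$. A partition of unity gives one such function $w$ near the whole of $\Lambda_v$, equal to $\pm(F-f)$ near the doors.

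Near $\Lambda_v$, the hypersurface $\{w=0\}$ is transverse to $X_G$. Let $t$ be the flow time measured from it. Then $\{t,G\}=1$. So the flows of $t$ and $G$ commute, and $Z_0=\{t=0,\,G=g\}$ is a symplectic submanifold that contains $\Lambda_v$. Moving $Z_0$ by these two flows, and shrinking it if necessary, we obtain coordinates $(t,x,z)\in[-\ell,\ell]\times I_0\times Z_0$ near $\Lambda_v$ in which
$$G=x,\qquad\omega=dt\wedge dx+\omega|_{Z_0},\qquad X_G=\partial_t .$$
We take $\ell<\delta'$, and the domain of the coordinates inside $W\cap\{|F-f|<\delta'\}$. Near the doors, $Z_0$ coincides with $\Sigma_v$.

The number $\ell$ is now fixed. Choose a thin connected open neighbourhood $Z$ of $\Lambda_v$ in $Z_0$, and then take $I$ close enough to $g$. As $F=f$ on $\Lambda_v$, and $\{t=0\}=\{F=f\}$ near the doors, the hypersurface $S=\{0\}\times I\times Z$ satisfies (b) and (c).

Choose open sets $A_i$ with compact closure in $(D_i')_v$ and of volume greater than $a-\theta$. If $I$ is close enough to $g$, then $\pi$ maps $\{0\}\times I\times A_i$ into $D_i'$. Let $\chi\in C_c^\infty(I)$ take values in $[0,1]$ and be equal to $1$ on an interval $I'$ with $(a-\theta)|I'|\geq(a-2\theta)|I|$.

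We apply lemma \ref{cheap} to the sets $A_i\subset Z$ and reparametrize time. We get a Hamiltonian $\Theta(t,z)$, compactly supported in $(-\ell,\ell)\times Z$, such that $|\Theta|<\delta'$ and $\sup|\chi'|\sup|\Theta|<\delta'$. Its flow from time $-\ell$ to time $\ell$ is a map $\psi$ with $\vol(A_i\cap\psi^{-1}A_{i+1})>a-\theta$.

On $B=[-\ell,\ell]\times I\times Z$, define $G'$ implicitly by
$$G'-\chi(G')\,\Theta(t,z)=x .$$
This defines a smooth function, since $1-\chi'\Theta>0$. It is $\delta'$-close to $G$, and equal to $G$ outside a compact subset of $\Int B$. We have $(1-\chi'\Theta)\,dG'=dx+\chi\,d\Theta$. So on the level $\{G'=e\}$ the flow of $G'$ satisfies
$$\dot t=\frac1{1-\chi'(e)\Theta},\qquad\frac{dz}{dt}=\chi(e)\,X_{\Theta(t,\cdot)}(z).$$
At the entrance and at the exit of $B$, we have $x=e$. This gives (a), with $\sigma(0,x,z)=(0,x,\psi_x(z))$, where $\psi_x$ is the flow of $\chi(x)\Theta$ from time $-\ell$ to time $\ell$.

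Finally, $\psi_x=\psi$ for $x\in I'$. The set $\{0\}\times I'\times(A_i\cap\psi^{-1}A_{i+1})$ is contained in $S^i$, is sent by $\pi\circ\sigma$ into $D'_{i+1}$, and has flux at least $(a-2\theta)|I|$. As $S^i$ has flux at most $(a+\theta)|I|$, we get (d).\qed

\subsection{End of the proof of lemma \ref{local}}

Choose a rectangle $R''=[f_1,f_2]\times[g_1,g_2]\subset\Int R'$ such that $W''=R''\times\Sigma$ has volume greater than $(1-\eta)\vol W'$. Let $\chi\in C_c^\infty(\Int W')$ be equal to $1$ on an open neighbourhood $U$ of $W''$. All the data are now fixed, except for a small parameter $h>0$. The symbol $o(1)$ refers to $h\to0$ and is uniform on $W'$. We put
$$\tau=h\tau_0/\eta .$$

\noindent{\it The new pair.} Let $f\in h\Z\cap[f_1,f_2]$. By compactness, we can divide $[g_1,g_2]$ by finitely many points into open intervals $I$, to each of which lemma \ref{switch} applies with $\delta'=h^2$ and a suitable $v=(f,g)\in R''$. We do this for every such $f$. We call the resulting sets $B$ the \emph{boxes}, and the hypersurfaces $S$ the \emph{sections}. The boxes are pairwise disjoint. Let $G_1$ be the result of all the modifications of $G$, and let $\varphi_1^t$ be its flow. Put
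$$F^\tau=\frac1\tau\int_0^\tau F\circ\varphi_1^t\,dt,\qquad F_1=F+\chi\,(F^\tau-F).$$

A \emph{broken orbit} is a path that follows $\varphi^t$ and restarts from $\sigma(y)$ whenever it reaches a point $y$ of a section. By (a), an orbit of $G_1$ coincides outside the boxes with a broken orbit. For each complete passage through a box, the two durations agree up to a factor $1+O(h^2)$. By (b), the jump of $F$ in the broken orbit is at most $h^2$ times the duration of the passage. An incomplete passage, at either end of a segment, lasts $O(h^2)$ and changes $F$ by $O(h^2)$; we extend the segment so as to complete it.

It follows that $F$ varies by $o(1)$ along the segments of duration $\tau$. So the segments that start in the support of $\chi$ stay in $W$, the function $F_1$ is well defined, and $\Phi_1-\Phi=o(1)$. Since $\tau$ is proportional to $h$, it also follows that for $x\in U$
\begin{equation}\label{broken}
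b_1(x)=\frac{F(\varphi_1^\tau(x))-F(x)}\tau=\big(\text{mean of $b$ along the broken orbit}\big)+o(1),
\end{equation}
where the broken orbit has duration $\tau(1+o(1))$. For $x\notin U$ and $h$ small, the segment starting at $x$ meets no box, and
$$b_1=b+\chi\Big(\frac1\tau\int_0^\tau b\circ\varphi^t\,dt-b\Big)+(F^\tau-F)\{\chi,G\}=b+o(1).$$
Hence $b_1(W')$ lies in the $\delta$-neighbourhood of the interval $b(W)$ when $h$ is small.

\medskip\noindent{\it Most orbits visit the doors in turn.} We call a point $x\in W''$ \emph{typical} if
\begin{enumerate}
\item[(i)] $\pi(x)\in\bigcup D_i'$;
\item[(ii)] $x$ is in no box, $G(x)$ is not an endpoint of any of the intervals $I$, and $F(x)$ is at distance at least $2m\tau+h$ from $f_1$ and $f_2$;
\item[(iii)] during $[0,\tau]$, the orbit of $x$ under $\varphi_1^t$ meets no point $\varphi^{-\ell}(y)$ with $y$ in one of the exceptional sets of (d).
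\end{enumerate}
Condition (i) excludes a volume at most $\eta\vol W'$. Condition (ii) excludes a volume $o(1)$, because the boxes lie within $h^2$ of levels of $F$ that are $h$ apart. For small $h$, condition (iii) excludes a volume at most
$$\tau\,\Big(\frac{f_2-f_1}h+1\Big)\,3\theta r\,(g_2-g_1)\leq\frac{3\theta r\tau_0}\eta\,\area R'\leq6\eta\vol W'.$$
So the typical points fill $W'$ up to a volume $O(\eta)\vol W'$.

Follow the broken orbit of a typical point, with $\pi(x)\in D_i'$. As long as its projection stays in $D_i$, the function $F$ is monotone along it, with speed $c_i(1+O(\eta))$. It reaches a level of $h\Z$ in time at most $2h/|c_i|$. During this time its projection moves by $o(1)$, and therefore does stay in $D_i$. By (c), the orbit meets no section before this level, and it meets one at this level. By (iii) and (c), it restarts at the same level from a point that projects into $D'_{i+1}$. We can then repeat the argument.

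Thus the orbit visits the doors cyclically. Apart from the first and the last one, a visit to $D_j$ changes $F$ by exactly $h\sign c_j$ and lasts $(1+O(\eta))h/|c_j|$. So a complete cycle of $r$ visits lasts $(1+O(\eta))h\tau_0$, and the mean of $b$ along it is $\beta+O(\eta)$. The parts of the orbit outside complete cycles last $O(h\tau_0)=O(\eta\tau)$ in total. By \eqref{broken} and \eqref{beta}, for small $h$ we have $b_1(x)=\bar b(x)+O(\eta)$ at every typical point. At the other points $|b_1-\bar b|\leq2m$. This proves lemma \ref{local}, and with it proposition \ref{Pmix}.\qed

\section{Proof of proposition \ref{Pspread}}\label{Sspread}

We put
$$m=1+\sup_{N_0}|H|,\qquad\eta=\tau=\eps/m .$$
For a piece $P$ and $y\in\eps\Z$, let $O_{P,y}=P\cap\{|H-y|<\eps\}$. Only finitely many of these open sets are non-empty. Let $a>0$ be the smallest of their volumes. We show that
$$\delta=\eta a/8$$
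has the required property.

Let $(F_1,G_1)$ be $\delta$-prepared. By (P1), $|b_1|\leq m$ on $N_0$. The function $G_1$ is proper, so its flow $\varphi_1^t$ is complete. We write
$$M_\tau u=\frac1\tau\int_0^\tau u\circ\varphi_1^t\,dt .$$
Our goal is a Hamiltonian diffeomorphism $\psi$ that almost preserves $\Phi$, and for which $M_\tau(H\circ\psi-b_1)$ is \emph{uniformly} small.

\subsection{The critical points}

Conditions (P0), (P1) and (P2) persist under $C^1$-small perturbations with compact support in $N_0$, provided we shrink the sets $S_k$ slightly. Also, $G_1$ has no critical point near $\partial N_0$. So we may assume that $G_1$ has finitely many critical points in $N_0$ and that they all lie in the pieces. We may further assume that, in a Darboux chart centred at each of them, $G_1$ is a constant plus a non-degenerate quadratic form.

At a critical point, $b_1=0$. By (P1), the piece that contains it has a non-empty open subset on which $|H|<\eps$. Pieces are connected. So there is a Hamiltonian diffeomorphism $\psi_0$, compactly supported in the union of the pieces, that sends every critical point into $\{|H|<\eps\}$. It preserves each piece, hence changes $\Phi$ by at most $\eps$.

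Until section \ref{Send}, we replace $H$ by $H\circ\psi_0$ and $T_k$ by $\psi_0^{-1}(T_k)$. This affects neither the hypotheses nor the numbers $m$ and $a$. Now $|H-b_1|<\eps$ near the critical points.

\subsection{Blocks in which every orbit spends most of its time}

Fix a Riemannian metric, and let $\theta\in(0,\eta)$ be small. Then $G_1=G$ near $\{G\geq c-\theta\}$, so the compact set $Y=\{G\leq c-\theta\}$ is invariant under $\varphi_1^t$. Let $V$ be a union of disjoint blocks of diameter less than $\theta$, centred at the critical points in the charts above. We choose each of them inside a piece, and so small that $|H-b_1|<\eps$ on $V$.

Call a compact set $E$ \emph{negligible} if every orbit meets it for a set of times of measure zero. Such a set has neighbourhoods in which all the orbit segments of duration $\tau$ contained in $Y$ spend a uniformly small time. Indeed, if continuous functions $u_k$ decrease to the indicator function of $E$, then $M_\tau u_k$ decreases to $0$, and the convergence is uniform on $Y$ by Dini's theorem.

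The boundary of $V$ is negligible. To see this, note that the flow near a critical point is $e^{tA}$ with $A$ invertible, and that each face lies in a hyperplane $\{x_i=\rho\}$ with $\rho\neq0$. If an orbit spent positive time in this face, then by analyticity $(e^{tA}x)_i=\rho$ for all $t$. Hence $(A^kx)_i=0$ for all $k\geq1$. By the Cayley--Hamilton theorem, the identity is a linear combination of positive powers of $A$, so $x_i=0$. This is a contradiction.

Near a regular point of $G_1$, there is a Darboux chart in which $X_{G_1}=(1,\dots,1)$. We call \emph{oblique} the blocks of such charts. Their faces are transverse to the flow, so their boundaries are negligible. Cover $Y\setminus\Int V$ by oblique blocks $B_1,\dots,B_l\subset N_0$. Let $\Cc$ be the family formed, for all $i$, by the $(s_0,\lambda_0)$-cells of $B_i$ that do not meet $V\cup B_1\cup\dots\cup B_{i-1}$. It is a finite family of disjoint oblique blocks.

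A point of $Y$ outside $V\cup\bigcup\Cc$ is either within $O(s_0)$ of $\partial V\cup\bigcup\partial B_i$, or within $O(1-\lambda_0)$ of the boundary of one of the cubes of the grids. We take $s_0$ small, and then $\lambda_0$ close to $1$. Then the blocks of $\Cc$ have diameter less than $\theta$, and
\begin{equation}\label{time}
\begin{gathered}
\text{every orbit segment of duration $\tau$ in $Y$}\\
\text{spends a time at most $\theta\tau$ outside $V\cup\textstyle\bigcup\Cc$.}
\end{gathered}
\end{equation}

From now on, ``block'' means an element of $\Cc$. By integrating \eqref{time} over $Y$, we see that $\vol(N_0\setminus\bigcup\Cc)\to0$ as $\theta\to0$. For an open set $O\subset N_0$, let $O^\flat$ be the union of the blocks contained in $O$. As the blocks become small, $\vol O^\flat\to\vol O$. We can therefore fix $\theta$ so that:
\begin{enumerate}
\item[$\bullet$] on each block, $H$ and $b_1$ oscillate by less than $\eps$, and $\Phi$ by less than $\eps/8$;
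\item[$\bullet$] $\vol T_k^\flat\geq(1-\eta/2)\vol T_k$ and $|\langle H\rangle_{T_k^\flat}-\langle H\rangle_{T_k}|<\eps$ for every $k$;
\item[$\bullet$] $\vol O_{P,y}^\flat\geq a/2$ whenever $O_{P,y}\neq\emptyset$;
\item[$\bullet$] the blocks that are contained in no $S_k$ have total volume less than $2\delta$.
\end{enumerate}

\subsection{The conjugating diffeomorphism}

\noindent{\it A target for each block.} We attach each block $C$ to a piece $P(C)$ that it meets. If $C\subset S_k$, we put $T(C)=T_k^\flat$. Otherwise, by (P1), there is $y\in\eps\Z$ such that $O_{P(C),y}\neq\emptyset$ and $|b_1-y|<3\eps$ on $C$, and we put $T(C)=O_{P(C),y}^\flat$. In both cases $T(C)\subset P(C)$, and
\begin{equation}\label{target}
|b_1-\langle H\rangle_{T(C)}|<4\eps\quad\text{on }C.
\end{equation}
For two blocks $C$ and $D$, put
$$p(C,D)=(1-\eta)\frac{\vol D}{\vol T(C)}\quad\text{if }D\subset T(C),\qquad p(C,D)=0\quad\text{otherwise}.$$
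This is the proportion of $C$ that we intend to send into $D$. We have $\sum_Dp(C,D)=1-\eta$. A block $D$ lies in at most one $T_k$, and $\vol S_k\leq\vol T_k$. Treating the two kinds of blocks $C$ separately, we get
\begin{equation}\label{room}
\sum_Cp(C,D)\vol C\leq(1-\eta)\Big(\frac1{1-\eta/2}+\frac{2\delta}{a/2}\Big)\vol D<\vol D .
\end{equation}

\noindent{\it A permutation of cells.} Choose an integer $L$ and integers $0\leq k(C,D)\leq Lp(C,D)$ such that $\sum_D\big(p(C,D)-k(C,D)/L\big)\leq\eta$ for every $C$. Consider the $(s,\lambda)$-cells of the blocks, where $\lambda=1-\eta/(2n)$ and $s$ is the last parameter that will tend to $0$.

In the chart of $C$, we sort the cells into $L$ classes, according to the residue modulo $L$ of their index along the first coordinate axis. For each $D$, we give the label $D$ to $k(C,D)$ of these classes, with at most one label for each class. As $s\to0$, the total number of cells labelled $D$ is
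$$s^{-2n}\Big(\sum_C\frac{k(C,D)}L\vol C+o(1)\Big),$$
whereas $D$ contains $s^{-2n}(\vol D+o(1))$ cells. Moreover, $P(D)=P(C)$ whenever $p(C,D)>0$. So by \eqref{room}, for small $s$ there is a permutation of the cells that sends every cell labelled $D$ into $D$, and that permutes among themselves the cells of the blocks attached to any given piece.

\medskip\noindent{\it Its realization.} Independently of $s$, give the blocks small disjoint connected open neighbourhoods in $N_0\setminus V$. For a piece $P$, take the union of $P$ with the neighbourhoods of all the blocks that meet $P$. From this connected open set, remove the components of $V$ that it contains and the blocks attached to other pieces. We get a connected open set $U_P$ that contains the blocks attached to $P$. Its image $\Phi(U_P)$ lies within $\eps/4$ of the square of $P$. By lemma \ref{katok}, for small $s$ the part of our permutation that concerns $P$ is induced by a Hamiltonian diffeomorphism $\psi_P$ compactly supported in $U_P$.

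Divide the squares of the grid into four families, according to the parities of their two indices. Within one family, the $\eps/4$-neighbourhoods of the squares are disjoint. So the product of the $\psi_P$ that belong to one family changes $\Phi$ by at most $3\eps/2$. Let $\psi$ be the composition of these four products. It induces our permutation, it is the identity on $V$ and outside $N_0$, and
\begin{equation}\label{displ}
|\Phi\circ\psi-\Phi|\leq6\eps .
\end{equation}

\noindent{\it The estimate along the orbits.} Consider an orbit segment of duration $\tau$ in $Y$. Orbits are straight lines in a neighbourhood of each block. So the segment meets the blocks along a number of time intervals that is bounded independently of the segment and of $s$.

Let $J$ be one of these intervals, spent in the block $C$. During $J$, each of the $2n$ coordinates increases at unit speed. Hence, up to errors $O(s)$ whose constants do not depend on the segment:
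\begin{enumerate}
\item[$\bullet$] the time spent outside the cells is at most $2n(1-\lambda)|J|=\eta|J|$;
\item[$\bullet$] the time during which the first coordinate belongs to a class labelled $D$ is $k(C,D)|J|/L$;
\item[$\bullet$] the time during which it belongs to an unlabelled class is at most $2\eta|J|$.
\end{enumerate}
On a cell labelled $D$, the function $H\circ\psi$ is within $\eps$ of $\langle H\rangle_D$. Everywhere on $N_0$ it is bounded by $m$, and $\eta m=\eps$. Finally,
$$\sum_Dp(C,D)\langle H\rangle_D=(1-\eta)\langle H\rangle_{T(C)}.$$
Together with \eqref{target}, these facts give
$$\Big|\int_J(H\circ\psi-b_1)\,dt\Big|\leq11\eps|J|+O(s),$$
where the integral is taken along the orbit. On $V$ we have $|H\circ\psi-b_1|<\eps$. By \eqref{time}, the remaining times contribute at most $2m\theta\tau\leq2\eps\tau$. For small $s$, we conclude that
\begin{equation}\label{uniform}
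|M_\tau(H\circ\psi-b_1)|\leq14\eps\quad\text{on }Y.
\end{equation}

\subsection{The final correction}\label{Send}

Choose a smooth function $w$ with $|w-(H\circ\psi-b_1)|<\eps$, and put
$$u=-\frac1\tau\int_0^\tau(\tau-t)\,w\circ\varphi_1^t\,dt .$$
An integration by parts gives $\{u,G_1\}=w-M_\tau w$. On $Y$, we have $|u|\leq\tau(2m+1)/2\leq2\eps$, and by \eqref{uniform}
$$|\{F_1+u,G_1\}-H\circ\psi|\leq|b_1+w-H\circ\psi|+|M_\tau w|\leq16\eps .$$
We now return to the original function $H$. With $\Psi=\psi_0\circ\psi$, the last inequality reads $|\{F_1+u,G_1\}-H\circ\Psi|\leq16\eps$ on $Y$. By \eqref{displ}, $|\Phi\circ\Psi-\Phi|\leq7\eps$. In particular, $\Psi^{-1}$ maps $\{G\leq c-1\}$ into $Y$. Since $\Psi$ is symplectic, the pair
$$F_2=(F_1+u)\circ\Psi^{-1},\qquad G_2=G_1\circ\Psi^{-1}$$
satisfies $|b_2-H|\leq16\eps$ and $|\Phi_2-\Phi|\leq10\eps$ on $\{G\leq c-1\}$. This proves proposition \ref{Pspread}.\qed

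\end{document}
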